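\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Permanence and dynamic ACR are undecidable]{Permanence and dynamic concentration robustness\\ of reaction networks are undecidable}
\author{Claude}
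\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A mass-action system is permanent if its concentrations eventually stay within positive bounds that depend only on the compatibility class. Weakly reversible networks are permanent for all rate constants, but they have no nontrivial absolute concentration robustness (ACR). We prove that beyond weak reversibility no algorithm can read permanence, or convergence to an ACR value, from the reactions. From a counter machine we construct a mass-conserving network with the following dichotomy. If the machine halts from every configuration, the network is permanent for all rate constants, even time-dependent ones. Otherwise, for all rate constants, a species dies out from an open set of initial states in every compatibility class. The network can be taken bimolecular, or else reversible except for a single reaction. Three further reactions give a bimolecular network that always has nontrivial ACR, and this ACR is dynamic exactly in the first case. It follows that persistence, permanence, boundedness and dynamic ACR are undecidable, and in fact $\Pi^0_2$-hard, as properties of a network. The proof runs the machine on the logarithms of the concentrations, where rate constants cause only bounded additive errors. An alarm variable returns every solution that does not follow an infinite run to a compact set.
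\end{abstract}

\maketitle

\section{Introduction}

The rate constants of a reaction network are seldom known, so reaction network theory looks for conclusions that follow from the reactions alone. One such conclusion is survival. A mass-action system is \emph{persistent} if along each positive solution every concentration stays away from zero. It is \emph{permanent} if there are eventual positive lower and upper bounds common to a whole compatibility class. Another is robustness. A species has \emph{absolute concentration robustness} (ACR) if all positive steady states give it the same concentration \cite{SF10}. The ACR is \emph{nontrivial} if the species occurs in a conservation law, and \emph{dynamic} if solutions converge to the robust value \cite{JC22}.

Weak reversibility bears on both. Craciun, Nazarov and Pantea \cite{CNP13}, extending a conjecture of Feinberg \cite{Fei87}, conjectured that it implies permanence, and a proof has recently appeared in the preprint \cite{OAI26}. Peng, Deng, Zou and Li \cite{PDZL26} showed that it excludes nontrivial ACR. The networks with nontrivial ACR therefore all lie outside the scope of the permanence theorem. For general networks there are several sufficient conditions for persistence or permanence, based on siphons \cite{ADS07} or on the geometry of the complexes \cite{CNP13,GMS14,Fel26}, and algorithms for testing such conditions \cite{JPD16}. For robustness, Joshi and Craciun observed that the criterion of Shinar and Feinberg does not guarantee convergence, and began the search for network conditions that do \cite{JC22}. In each case one would like a checkable condition that is both necessary and sufficient.

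We show that there is none. A counter machine is called \emph{mortal} if it halts from every configuration. Mortality is undecidable.

\begin{theorem}\label{thm:main}
There is an algorithm that takes a counter machine $\cM$ with $d$ counters and returns two conservative networks $G_\cM$ and $G'_\cM$. Every reaction of $G_\cM$ has the form $A\to B$ or $A+E\to B+E$. The network $G'_\cM$ has $4d+20$ species, and all its reactions are reversible except one, of the form $Z\to F$. For each of the two networks:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\cM$ is mortal, the network is permanent for every choice of rate constants;
\item if $\cM$ is not mortal, then for every choice of rate constants, every positive compatibility class contains a nonempty open set of initial states from which the concentration of some species tends to $0$.
\end{enumerate}
Both statements remain true if the rate constants vary measurably in time within a compact subinterval of $(0,\infty)$.
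\end{theorem}

\begin{theorem}\label{thm:acr}
Adding three reactions to $G_\cM$ gives a conservative bimolecular network that has nontrivial ACR in a species $A$ for every choice of rate constants. If $\cM$ is mortal, this ACR is dynamic for every choice of rate constants. Otherwise it is dynamic for none.
\end{theorem}

\begin{corollary}\label{cor:und}
The following properties of a network are $\Pi^0_2$-hard. In particular they are undecidable, and neither the networks that have them nor those that lack them are recursively enumerable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Persistence and permanence, for conservative bimolecular networks, and also for conservative networks with $48$ species and a single irreversible reaction.
\item Boundedness of all positive solutions, for bimolecular networks.
\item Dynamic ACR in a given species, for conservative bimolecular networks that have nontrivial ACR in that species for all rate constants.
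\end{enumerate}
It makes no difference whether the property is required for all rate constants, for some rate constants, or for all rate constants equal to $1$.
\end{corollary}

Thus permanence is automatic when every reaction is reversible, and undecidable as soon as one irreversible reaction is allowed. Likewise, ACR for all rate constants is a first-order statement about real numbers and hence decidable, while it is undecidable whether the solutions reach the robust value.

Mass-action systems with prescribed rate constants can simulate Turing machines \cite{FLBP17}. Korda \cite{Kor26} and Shevchenko, Liu and Liu \cite{SLL26} recently proved that stability of polynomial vector fields with prescribed coefficients is undecidable. These results do not address properties that hold for all rate constants. Computation that is insensitive to the rates has been studied in \cite{CDRS23,CDL25}, and is universal in a model with inhibition that is not mass action \cite{CD24}. Those constructions start from prepared initial states. For Theorem~\ref{thm:main} we must control all rate constants and all initial states at once.

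The proof has three steps. In Section~\ref{sec:map} we encode the machine in a piecewise linear map whose growing orbits tolerate bounded errors. The use of mortality and of piecewise linear encodings follows Blondel, Bournez, Koiran, Papadimitriou and Tsitsiklis \cite{BBKPT01}. In Section~\ref{sec:system} we iterate this map by a differential equation whose coefficients are known only up to a constant factor. Two registers are updated in turn, as in the construction of Branicky \cite{Bra95}. The main point is an alarm variable that detects every solution that is not performing an infinite computation (Proposition~\ref{prop:dichotomy}). In Section~\ref{sec:networks} we realize this equation by reaction networks in logarithmic coordinates. That the dominant monomials in these coordinates govern the dynamics is the principle behind many positive results \cite{CNP13,GMS14,PDZL26}, and here it is used to build a computer. Section~\ref{sec:proof} assembles the proofs.

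\section{Setting}\label{sec:setting}

A network is a finite set of reactions $y\to y'$, where the complexes $y\ne y'$ are vectors of nonnegative integers indexed by the species. With rate constants $\kappa_{y\to y'}>0$, its mass-action system is
\[
\dot x=\sum_{y\to y'}\kappa_{y\to y'}\,x^{y}\,(y'-y).
\]
The vectors $y'-y$ span the stoichiometric subspace. The nonempty intersections of its translates with the open positive orthant are the positive compatibility classes, which we call \emph{classes}. The network is \emph{conservative} if some positive vector is orthogonal to this subspace. Positive solutions then exist for all $t\ge0$ and stay in their class. The network is \emph{bimolecular} if each complex contains at most two molecules. We write $[V]$ for the concentration of a species $V$.

\begin{definition}
A mass-action system is \emph{persistent} if $\liminf_{t\to\infty}[V]>0$ for every species $V$ and every positive solution. It is \emph{permanent} if each class has a compact subset in which every solution in that class eventually remains. It has \emph{ACR} in $A$ with value $a^*$ if it has a positive steady state and $[A]=a^*$ at every positive steady state. The ACR is \emph{nontrivial} if $A$ occurs in a linear conservation law. It is \emph{dynamic} if $[A]\to a^*$ along every positive solution whose class meets the hyperplane $[A]=a^*$.
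\end{definition}

A \emph{counter machine} has states $1,\dots,\bar q$ and $d$ counters. A configuration is a pair $(q,\nu)$ with $q$ a state and $\nu\in\Z^d_{\ge0}$. Each state carries one instruction, of one of three kinds:
\begin{itemize}
\item halt;
\item increment counter $j$ and go to a given state;
\item test counter $j$: if it is zero go to one given state, and otherwise decrement it and go to another.
\end{itemize}
An increment instruction gives one \emph{transition}. A test gives two, a \emph{zero transition} and a \emph{decrement transition}. We assume that there is at least one transition. The following fact is due to Kurtz and Simon \cite{KS07}. We recall the argument in order to fix the number of counters.

\begin{lemma}\label{lem:mortal}
Mortality of machines with seven counters is $\Pi^0_2$-hard.
\end{lemma}

\begin{proof}
The set of programs that halt on every input is $\Pi^0_2$-complete. From a program one can compute a three-counter machine that halts from the counter values $(x,0,0)$ and state $1$ exactly when the program halts on $x$ \cite{Min67}. Add four counters: an input, a budget, a timer and a scratch counter. The new machine works in rounds. A round empties the three old counters, the timer and the scratch counter, and increments the budget. It then copies the input to the first old counter and the budget to the timer, using the scratch counter to restore them. Finally it runs the old machine, decrementing the timer before each step. It halts if the old machine halts, and it begins a new round if the timer is empty.

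Each loop within a round decrements a counter that the loop does not increment. So from any configuration the machine halts or begins a round. From then on, all rounds begin with the same input and with growing budgets. Hence the new machine is mortal exactly when the program halts on every input.
\end{proof}

We write $|v|$ for the maximum norm of a vector and $\min v$ for its smallest coordinate. A \emph{tropical function} is a function built from integer linear forms by finitely many sums, differences, maxima and minima. It is Lipschitz and vanishes at $0$. It can be written, effectively, as a difference of two maxima of integer linear forms. Indeed, a sum of two such maxima is again one, and
\[
\max(P-H,\,P'-H')=\max(P+H',\,P'+H)-(H+H').
\]

All curves below are locally Lipschitz, and differential inequalities hold almost everywhere. The derivative of a finite maximum equals, almost everywhere, the derivative of any function that attains the maximum. We often use the following observation: if $\dot f\le-1$ wherever $f>C$, then $f\le\max(f(0),C)$ at all times, and $f\le C$ at all large times.

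\section{A piecewise linear map that tolerates bounded errors}\label{sec:map}

Fix a machine $\cM$. Write the points of $\R^{d+3}$ as $v=(s,p,r_1,\dots,r_d,h)$. The configuration $(q,\nu)$ is encoded at scale $s>0$ by $p=qs$ and $r_j=2^{-\nu_j}s$. The coordinate $h$ will record whether the previous step was legal.

Let $\theta$ be a transition from $q$ to $q'$ that adds $\varepsilon\in\{0,\pm1\}^d$ to the counters. Its \emph{margin} $\mu_\theta(v)$ is the minimum of
\[
s-4|p-qs|,\qquad 5s-4r_1,\ \dots,\ 5s-4r_d,
\]
together with $8r_j-7s$ if $\theta$ is a zero transition for counter $j$, and $5s-8r_j$ if it is a decrement transition for counter $j$. If $v$ encodes a configuration to which $\theta$ applies, then $\mu_\theta(v)=s$. If $\mu_\theta(v)>0$, then $s>0$ and $|p/s-q|<1/4$, and the two transitions of a test require $r_j/s>7/8$ and $r_j/s<5/8$ respectively. Hence at most one transition has positive margin at any $v$. Put
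\[
\ell_\theta(v)=\big(4s,\ 4q's,\ 2^{2-\varepsilon_1}r_1,\ \dots,\ 2^{2-\varepsilon_d}r_d\big)\in\R^{d+2},
\]
and define a map $\Phi\colon\R^{d+3}\to\R^{d+3}$ with tropical coordinates by
\[
\Phi_i=\max_\theta\,\min\big(\ell_{\theta,i},\,40\bar q\mu_\theta\big)\quad(i\le d+2),\qquad
\Phi_{d+3}=\max_\theta\big(40\bar q\mu_\theta-|\ell_\theta|\big).
\]
It has two properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $\min\Phi(v)>0$, then some $\theta$ has $\mu_\theta(v)>0$, and the first $d+2$ coordinates of $\Phi(v)$ are $\ell_\theta(v)$.
\item If $\mu_\theta(v)\ge s/2>0$ and all $r_j$ are positive, then $\Phi(v)=(\ell_\theta(v),h')$ with $h'\ge10s$.
\end{enumerate}
For (P1), positivity of $\Phi_{d+3}$ gives a transition with $40\bar q\mu_\theta>|\ell_\theta|$, and all other transitions contribute nonpositive terms to $\Phi_i$. For (P2), the entries of $\ell_\theta(v)$ are positive and at most $10\bar qs$, while $40\bar q\mu_\theta\ge20\bar qs$.

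A \emph{$D$-orbit} is a sequence $(v^k)_{k\ge0}$ with $|v^{k+1}-\Phi(v^k)|\le D$ for all $k$.

\begin{lemma}\label{lem:orbits}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If, for some $D$, there is a $D$-orbit with $\min v^k\to\infty$, then $\cM$ is not mortal.
\item If $\cM$ is not mortal, there are a positive vector $\hat v$ and $b>0$ with the following property. For each $D$ and all sufficiently large $\lambda$, every $D$-orbit with $|v^0-\lambda\hat v|\le D$ satisfies $\min v^k\ge b\lambda2^k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After dropping finitely many terms, (P1) applies to every $v^k$. It gives transitions $\theta_k$, from $q_k$ to $q'_k$ with counter change $\varepsilon_k$, that have positive margin at $v^k$ and satisfy
\[
s_{k+1}=4s_k+O(1),\qquad p_{k+1}=4q'_ks_k+O(1),\qquad r_{k+1,j}=2^{2-\varepsilon_{k,j}}r_{k,j}+O(1).
\]
Thus $p_{k+1}/s_{k+1}-q'_k\to0$, and so $q_{k+1}=q'_k$ for large $k$. Since $s_k$ and $r_{k,j}$ tend to infinity, each is eventually multiplied by at least $3/2$ at every step. The relative errors in their recursions are therefore summable. Consequently, if $\nu_k\in\Z^d$ satisfies $\nu_{k+1}=\nu_k+\varepsilon_k$, then $2^{\nu_{k,j}}r_{k,j}/s_k$ has a finite positive limit. Choose $\nu_0$ so that these limits lie in $(3/4,3/2]$. Then for all large $k$,
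\[
\nu_{k,j}\le-1\ \Rightarrow\ \frac{r_{k,j}}{s_k}>\frac54,\qquad
\nu_{k,j}=0\ \Rightarrow\ \frac{r_{k,j}}{s_k}>\frac58,\qquad
\nu_{k,j}\ge1\ \Rightarrow\ \frac{r_{k,j}}{s_k}<\frac78 .
\]
The margin of $\theta_k$ is positive, so the first case does not occur. For the same reason a decrement transition is taken only at a positive counter, and a zero transition only at a zero counter. Hence a tail of $(q_k,\nu_k)$ is an infinite run.

(b) Take an infinite run $(q_k,\nu_k)$ with transitions $\theta_k$. Put $\hat v=(1,q_0,2^{-\nu_{0,1}},\dots,2^{-\nu_{0,d}},1)$ and $b=\frac12\min\hat v$. The exact encoding of the $k$-th configuration at scale $\lambda4^k$ is
\[
\lambda4^k\big(1,q_k,2^{-\nu_{k,1}},\dots,2^{-\nu_{k,d}}\big).
\]
Its entries are at least $2b\lambda2^k$, because $\nu_{k,j}\le\nu_{0,j}+k$. We claim that each of the first $d+2$ coordinates of $v^k$ agrees with this encoding up to a relative error of at most
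\[
\sum_{l=0}^k\frac{D}{2b\lambda2^l}\le\frac{D}{b\lambda}.
\]
This holds for $k=0$. If it holds for $k$ and $\lambda$ is large, independently of $k$, then (P2) applies to $v^k$ with $\theta=\theta_k$. Each entry of $\ell_{\theta_k}$ is a multiple of a single coordinate, so $\ell_{\theta_k}$ does not increase the largest relative error. The additive error $D$ contributes the next term of the sum. This proves the claim. Finally $h_0\ge\lambda-D$, and $h_{k+1}\ge10s_k-D\ge\lambda4^{k+1}$ by (P2). The stated bound follows.
\end{proof}

\section{A dichotomy uniform in the coefficients}\label{sec:system}

We now define a system on $\R^n$, where $n=2d+9$. Its state $u=(\xi,v^+,v^-,\zeta)$ consists of a \emph{clock} $\xi\in\R^2$, two \emph{registers} $v^\pm\in\R^{d+3}$ and an \emph{alarm} $\zeta\in\R$. We use the tropical functions
\begin{gather*}
\alpha=\xi_1+2\xi_2,\qquad\beta=2\xi_1-\xi_2,\qquad g_\pm=\pm\alpha-|\beta|,\\
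\rho=|\xi|,\qquad m=\max(\rho,|v^+|,|v^-|),\qquad \varphi=\max\big(0,\min(\rho,\min v^+,\min v^-)\big).
\end{gather*}
Note that $0\le\varphi\le\rho\le m$ and $|\alpha|,|\beta|\le3\rho$.

Fix $K\ge1$. For a tropical function $P$, the symbol $\br P$ stands for $a(t)e^{P(u(t))}$, where $a$ is a measurable function with values in $[1/K,K]$. Each occurrence of the symbol has its own coefficient $a$. A \emph{$K$-solution} is a curve that satisfies, for some choice of the coefficients,
\begin{align}
\dot\xi_1&=\sigma_4-\sigma_2+\delta(\xi_1),\qquad\dot\xi_2=\sigma_1-\sigma_3+\delta(\xi_2),\label{eq:clock}\\
\dot v_i^\pm&=\big\langle g_\pm+\min(0,\Phi_i(v^\mp)-v_i^\pm)\big\rangle-\big\langle g_\pm+\min(0,v_i^\pm-\Phi_i(v^\mp))\big\rangle+\delta(v_i^\pm),\label{eq:reg}\\
\dot\zeta&=\br{-\zeta}+\br{\zeta-\varphi}-\br{2\zeta-12m},\label{eq:alarm}
\end{align}
where
\begin{align*}
\sigma_1&=\br{\min(0,\alpha,\beta)},&\sigma_2&=\br{\min(0,\alpha,-\beta)},\\
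\sigma_3&=\br{\min(0,-\alpha,-\beta)},&\sigma_4&=\br{\min(0,-\alpha,\beta)},
\end{align*}
and the \emph{drain} is
\[
\delta(z)=\br{\zeta-3m-z}-\br{\zeta-3m+z}.
\]

The intended behaviour is as follows. While $\zeta$ is small, the drain is negligible and the clock spirals outward. When $\alpha>0$, the register $v^-$ is frozen and $v^+$ moves to $\Phi(v^-)$. When $\alpha<0$, their roles are exchanged. Unless all register coordinates grow, the alarm runs away and switches on the drain, which brings the state back to a bounded region.

\begin{proposition}\label{prop:dichotomy}
For every $K\ge1$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $K$-solutions that start in a given bounded set are uniformly bounded on bounded time intervals.
\item If $\cM$ is mortal, there is $R'$ such that every $K$-solution on $[0,\infty)$ satisfies $|u(t)|\le R'$ for all large $t$.
\item If $\cM$ is not mortal, there are a nonempty open set $U\subset\R^n$ and $c>0$ such that every $K$-solution with $u(0)\in U$ satisfies $|u(t)|\ge ct$.
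\item If the coefficients are continuous functions of $u$ with values in $[1/K,K]$, then the right-hand side of \eqref{eq:clock}--\eqref{eq:alarm} has a zero.
\end{enumerate}
\end{proposition}

In this section, constants depend only on $K$ and $\cM$, and in the proof of (c) also on $\hat v$. Unnumbered constants $c,C>0$ may change from line to line.

We begin with four inequalities. Put $c_0=1/(2K)$. If $e^{2|z|}\ge2K^2$, then $\delta(z)$ has the sign of $-z$ and modulus at least $c_0e^{\zeta-3m+|z|}$. The other terms contribute at most $K$ in modulus to \eqref{eq:clock}, and at most $Ke^{3\rho}$ to \eqref{eq:reg}. Hence, for a large enough constant $C_0$:
\begin{enumerate}[label=(I\arabic*)]
\item $\dot\rho\le K$ where $\rho>C_0$.
\item If $z$ is a clock or register coordinate with $|z|=m>C_0$, then $\frac{d}{dt}|z|\le Ke^{3\rho}-c_0e^{\zeta-2m}$. This is at most $-1$ if also $\zeta\ge6m-1$.
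\item $\dot\zeta\ge1$ where $\zeta<-C_0$, and $\dot\zeta\le-1$ where $\zeta>12m+C_0$.
\item $\dot\zeta\ge c_0(e^{-\zeta}+e^{\zeta-\varphi})$ where $m>C_0$ and $\zeta\le6m$.
\end{enumerate}
Here (I3) is read off from \eqref{eq:alarm}. For (I4), note that $e^{2\zeta-12m}\le e^{-5m}e^{\zeta-\varphi}$ when $\zeta\le6m$. We also have, at all times,
\begin{equation}\label{eq:drain}
|\delta(z)|\le Ke^{\zeta-2m}.
\end{equation}
Put $R=14C_0$.

\begin{lemma}\label{lem:alarm}
There is $K_1\ge K$ with the following property. If a $K$-solution on $[0,\infty)$ satisfies $|u(t)|\ge R$ for all $t$, then
\[
\int_0^\infty e^{-\varphi}\,dt<\infty,\qquad\rho\to\infty,
\]
and all drain terms have modulus at most $K_1e^{-\rho}$ for large $t$.
\end{lemma}

\begin{proof}
By (I3) we may discard an initial interval and assume $\zeta\ge-C_0$. Then $\max(m,\zeta)\ge R$, so $m>C_0$ whenever $\zeta\le6m$.

\emph{Step 1: $\zeta<6m$ at all times.} In the strip $6m-1<\zeta<6m$ we have $\dot m<0$ by (I2) and $\dot\zeta>0$ by (I4). So if $\zeta\ge6m$ at some time, this remains true forever. Then (I2) gives $m\le C_0$ for large $t$, and (I3) gives $\zeta\le13C_0$ for large $t$. This contradicts $|u|\ge R$.

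\emph{Step 2: integration.} By Step 1, (I4) holds at all times. Its first term gives $\frac{d}{dt}e^\zeta\ge c_0$, so $\zeta\to\infty$. Its second term gives $\frac{d}{dt}e^{-\zeta}\le-c_0e^{-\varphi}$, so
\[
c_0\int_t^\infty e^{-\varphi}\le e^{-\zeta(t)}.
\]
By (I1) we have $\varphi\le\rho\le\rho(t)+C_0+K$ on $[t,t+1]$. Hence $\zeta\le\rho+C_1$, where $C_1=C_0+K-\log c_0$. It follows that $\rho\to\infty$, and \eqref{eq:drain} gives the last claim with $K_1=Ke^{C_1}$.
\end{proof}

Call a curve $(\xi,v^+,v^-)$ \emph{free} if it satisfies \eqref{eq:clock} and \eqref{eq:reg} with each drain term replaced by a measurable function of modulus at most $K_1e^{-\rho}$. A free curve on a compact interval extends to a free curve on a half-line, since the speed of the clock is bounded and that of the registers is at most $Ce^{3\rho}$.

There are two symmetries. The map $(\xi,v^+,v^-)\mapsto(-\xi,v^-,v^+)$ preserves free curves. The rotation $(\xi_1,\xi_2)\mapsto(\xi_2,-\xi_1)$, which sends $(\alpha,\beta)$ to $(-\beta,\alpha)$, preserves the clock equations and $\rho$.

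Along a free curve,
\[
\dot\alpha=2\sigma_1+\sigma_4-\sigma_2-2\sigma_3+O(e^{-\rho}).
\]
Where $\beta>0$, one of $\sigma_1,\sigma_4$ is at least $1/K$, while $\sigma_2,\sigma_3\le Ke^{-\beta}$ and $\rho\ge\beta/3$. With the rotation symmetry this gives constants $c_2,C_2>0$ such that
\begin{equation}\label{eq:rot}
\dot\alpha\ge c_2\ \text{ where }\beta\ge C_2,\qquad
\dot\beta\le-c_2\ \text{ where }\alpha\ge C_2,\qquad
\dot\alpha\le-c_2\ \text{ where }\beta\le-C_2 .
\end{equation}

\begin{lemma}\label{lem:turn}
There are constants $L_*,C,D\ge1$ with the following property. Let a free curve on $[t_0,\infty)$ satisfy $0\le\alpha(t_0)\le1$ and $\beta(t_0)=L\ge L_*$. Then there is $t_1$ with $1\le t_1-t_0\le CL$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha(t_1)=0$, $3L\le-\beta(t_1)\le5L$, and $\rho\ge L/5$ on $[t_0,t_1]$;
\item on $[t_0,t_1]$ we have $|v^--v^-(t_0)|\le1$, and each $v_i^+$ stays within $D$ of the interval with endpoints $v_i^+(t_0)$ and $\Phi_i(v^-(t_0))$;
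\item if $|v^+(t_0)|,|v^-(t_0)|\le e^{L/2}$, then $|v^+(t_1)-\Phi(v^-(t_0))|\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $L$ is taken sufficiently large.

\emph{Step 1: a quarter turn.} Since $5\xi_1=\alpha+2\beta$, we have $\xi_1(t_0)=2L/5+O(1)$. Let $[t_0,t']$ be the maximal interval on which
\[
\alpha\ge0,\qquad\beta\ge0,\qquad L/5\le\xi_1\le3L/5 .
\]
On it, $\max(\alpha,\beta)\ge L/3$ and $\rho\ge L/5$. Hence $\dot\xi_2\ge1/K-Ke^{-L/3}-K_1e^{-L/5}\ge c_0$. As $|\xi_2|\le2\xi_1$, we get $t'-t_0\le CL$.

By \eqref{eq:rot}, $\dot\alpha\ge c_2$ where $\alpha<L/3$, and $\dot\beta\le-c_2$ where $\beta<L/3$. Therefore
\[
\alpha(t)\ge\min\big(c_2(t-t_0),L/3\big),\qquad\beta(t)\ge\min\big(c_2(t'-t),L/3\big).
\]
Integrating $|\dot\xi_1|\le Ke^{-\alpha}+Ke^{-\beta}+K_1e^{-L/5}$ now gives $\xi_1=2L/5+O(1)$ on the whole interval. So the bounds on $\xi_1$ are never reached. Since $\alpha$ increases wherever it is small, the interval must end with $\beta(t')=0$. There $\alpha(t')=5\xi_1(t')=2L+O(1)$.

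\emph{Step 2: a half turn.} Apply Step 1 to the rotated clock, starting at $t'$. This gives a time $t_1\le t'+CL$ with $\alpha(t_1)=0$ and $\beta(t_1)=-4L+O(1)$. On $[t_0,t_1]$ we have $\alpha\ge0$, $\alpha+|\beta|\ge L/2$ and $\rho\ge L/5$. The clock has bounded speed, so each quarter turn lasts at least one unit of time. This proves (i).

\emph{Step 3: the registers.} On $[t_0,t_1]$ we have $g_-\le-L/2$. Hence $|\dot v^-|\le Ke^{-L/2}+K_1e^{-L/5}$, and $v^-$ moves by at most $1$.

Let $\Lambda\ge1$ be a Lipschitz constant of $\Phi$. Put $y=\Phi_i(v^-(t_0))$ and $D=\Lambda+\log(2K^2)+1$, and consider
\[
f=\max\big(0,\ y-(D-1)-v_i^+\big).
\]
Where $f>0$ we have $\Phi_i(v^-)-v_i^+\ge\log(2K^2)$, so \eqref{eq:reg} gives
\[
\dot f\le-c_0e^{g_+}+K_1e^{-L/5}.
\]
Thus $f$ increases by at most $1$ on any subinterval of $[t_0,t_1]$. The same holds for $\max(0,v_i^+-y-(D-1))$, and (ii) follows.

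On $[t'-1,t']$ we have $g_+\ge2L-C\ge L$. If $f$ were positive on all of this interval, it would decrease there by at least $c_0e^L-1$. Under the hypothesis of (iii) this is impossible, because $f\le(1+\Lambda)e^{L/2}+1$. So $f$ vanishes at some time, and $f(t_1)\le1$. The same argument from above proves (iii).
\end{proof}

By the first symmetry, Lemma~\ref{lem:turn} can be iterated. This produces times $t_0<t_1<\cdots$ and sizes $L_k=|\beta(t_k)|$ with
\begin{equation}\label{eq:times}
3L_k\le L_{k+1}\le5L_k,\qquad1\le t_{k+1}-t_k\le CL_k .
\end{equation}
Let $v^k$ be the value at time $t_k$ of the register that is frozen on $[t_k,t_{k+1}]$. That is, $v^k=v^-(t_k)$ for even $k$ and $v^k=v^+(t_k)$ for odd $k$. By (ii), the numbers $V_k=\max(|v^+(t_k)|,|v^-(t_k)|)$ satisfy $V_{k+1}\le\Lambda V_k+D$. Hence $V_k\le(2\Lambda)^k(V_0+D)$, and (iii) gives
\begin{equation}\label{eq:orbit}
|v^{k+1}-\Phi(v^k)|\le D\qquad\text{whenever }(2\Lambda)^k(V_0+D)\le\exp(3^kL_0/2).
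\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
(a) On a bounded time interval, (I1) bounds $\rho$, then (I2) bounds $m$, and then (I3) bounds $\zeta$.

(b) Let $\cM$ be mortal.

\emph{Step 1: no $K$-solution on $[0,\infty)$ has $|u|\ge R$ at all times.} Suppose that one does. By Lemma~\ref{lem:alarm} it is free from some time on, and $\rho\to\infty$.

We claim that $\alpha$ has arbitrarily large zeros. If not, we may assume by symmetry that $\alpha>0$ for large $t$. Since $\rho\to\infty$, \eqref{eq:rot} gives $\dot\beta\le-c_2$ in the strip $|\beta|<C_2+1$ for large $t$. So either $\beta\ge C_2$ for all large $t$, or $\beta\le-C_2$ for all large $t$. In the first case \eqref{eq:rot} gives $\alpha\to\infty$ and then $\beta\to-\infty$. In the second it gives $\alpha\to-\infty$. Both are contradictions.

Thus, up to the symmetry, Lemma~\ref{lem:turn} applies at some time $t_0$. By \eqref{eq:orbit}, a tail of $(v^k)$ is a $D$-orbit. On $[t_k,t_{k+1}]$, which has length at least $1$, we have $\varphi\le\max(0,\min v^k+1)$. Since $e^{-\varphi}$ is integrable, $\min v^k\to\infty$. This contradicts Lemma~\ref{lem:orbits}(a).

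\emph{Step 2: uniformity.} Call a $K$-solution on $[0,T]$ an excursion if $|u(0)|=R$ and $|u|\ge R$ throughout. Suppose that there are excursions with $T\to\infty$. By (a) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a curve on $[0,\infty)$ with $|u|\ge R$. Being a $K$-solution amounts to a lower and an upper bound on each $\dot u_i$ by continuous functions of $u$. The limit is therefore a $K$-solution, contrary to Step 1.

So excursions have bounded length, and by (a) they all satisfy $|u|\le R'$ for some $R'\ge R$. By Step 1, every $K$-solution on $[0,\infty)$ enters the set $|u|<R$. After that it satisfies $|u|\le R'$.

(c) Take $\hat v$ and $b$ from Lemma~\ref{lem:orbits}(b). For large $\lambda$, let $U$ be the set defined by
\[
0<\alpha<1,\qquad|\beta-\lambda|<1,\qquad|v^\pm-\lambda\hat v|<1,\qquad|\zeta|<1 .
\]
On $U$ we have $2\zeta<\varphi$. Let $u$ be a $K$-solution starting in $U$, and let $[0,T]$ be any interval on which $2\zeta\le\varphi$. There $\zeta\le m$, so by \eqref{eq:drain} the clock and the registers form a free curve on $[0,T]$. Extend it to $[0,\infty)$ and iterate Lemma~\ref{lem:turn} from $t_0=0$. Since $V_0\le C\lambda$ and $L_0\ge\lambda-1$, the condition in \eqref{eq:orbit} holds for every $k$. Hence $(v^k)$ is a $D$-orbit, and $\min v^k\ge b\lambda2^k$.

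Consider the interval $[t_k,t_{k+1}]$. The frozen register stays within $1$ of $v^k$. The other register starts within $1$ of $v^{k-1}$, or of $\lambda\hat v$ if $k=0$, and its target $\Phi(v^k)$ is within $D$ of $v^{k+1}$. By Lemma~\ref{lem:turn}(i) and (ii), $\varphi\ge c\lambda2^k$ on this interval.

On the other hand, $2\zeta\le\varphi$ and \eqref{eq:alarm} give $\frac{d}{dt}e^\zeta\le2K$ on $[0,T]$. By \eqref{eq:times}, $t_{k+1}\le CL_k\le C\lambda5^k$. So on $[t_k,t_{k+1}]\cap[0,T]$,
\[
2\zeta\le2\log\lambda+4k+C<c\lambda2^k\le\varphi,
\]
provided $\lambda$ is large. Hence there is no first time at which $2\zeta=\varphi$, and these estimates hold as long as $u$ is defined. In particular $|u(t)|\ge L_k/5\ge ct$ for $t\in[t_k,t_{k+1}]$.

(d) Let $\Psi$ be the right-hand side. Let $\Psi_0$ be the field whose $\zeta$-component is $6m-\zeta$ and whose other components are those of $-u$. At each point with $|u|=R$, some component of $\Psi$ has the same strict sign as that of $\Psi_0$:
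\begin{itemize}
\item If $\zeta<6m$, then $\zeta=-R$ or $m>C_0$. Both $\zeta$-components are positive, by (I3) or (I4).
\item If $\zeta\ge6m$ and $m>C_0$, both fields decrease $|z|$ for a coordinate $z$ with $|z|=m$, by (I2).
\item If $\zeta\ge6m$ and $m\le C_0$, then $\zeta=R$. Both $\zeta$-components are negative, by (I3).
\end{itemize}
So $\Psi$ and $\Psi_0$ have the same Brouwer degree on the cube $|u|<R$. Decreasing the factor $6$ in $\Psi_0$ to $0$ deforms $\Psi_0$ to $-u$ through fields that vanish only at the origin. The degree is therefore $(-1)^n\ne0$.
\end{proof}

\section{Two networks that realize the system}\label{sec:networks}

In the equation for $u_i$, let $P_i^+$ be the maximum of the exponents of the positive terms, and $P_i^-$ that of the negative terms. There are at most two terms of each sign. So every curve with
\begin{equation}\label{eq:PQ}
\dot u_i=a_i(t)e^{P_i^+(u)}-b_i(t)e^{P_i^-(u)},\qquad a_i,b_i\in[1/K,K],
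\end{equation}
is a $2K$-solution. Write each $P_i^\pm$ as a difference of two maxima of integer linear forms, and let $H$ be the sum of all the subtracted maxima. Then $H$ is a maximum of integer linear forms, and
\[
P_i^\pm(u)+H(u)=\max_{a\in\cA_i^\pm}a\cdot u
\]
for finite sets $\cA_i^\pm\subset\Z^n$. Choose an integer $N$ such that all coefficients of these forms, including those of $H$, have modulus at most $N-2$.

Both networks contain species $X_i,\bar X_i$ for $1\le i\le n$, with concentrations $x_i,\bar x_i$ and conserved totals $T_i=x_i+\bar x_i$. We put
\[
u_i=\log(x_i/\bar x_i),\qquad\pi=\prod_{i=1}^nx_i\bar x_i,\qquad\chi=\pi^Ne^{H(u)},
\]
and
\[
M^+_{i,a}=x_i\,\pi^Ne^{a\cdot u}\quad(a\in\cA_i^+),\qquad M^-_{i,a}=\bar x_i\,\pi^Ne^{a\cdot u}\quad(a\in\cA_i^-).
\]
Since $e^{u_j}=x_j/\bar x_j$, each $M^\pm_{i,a}$ is a monomial in the $x_j$ and $\bar x_j$, and it is divisible by $\pi^2$.

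From now on we fix a class and a compact interval containing the rate constants, which may depend on time. Constants may depend on these data, but not on the solution. We write $f\asymp g$ if $cg\le f\le Cg$. Within the class, $\pi$ and $\chi$ are continuous positive functions of $u$, and $\pi\asymp\exp(-\sum_j|u_j|)$. The definitions give
\begin{equation}\label{eq:mono}
\sum_a\frac{M^+_{i,a}}{x_i}\asymp\chi e^{P_i^+},\qquad
\sum_a\frac{M^-_{i,a}}{\bar x_i}\asymp\chi e^{P_i^-},\qquad
\pi^{2N}\le C\chi e^{P_i^\pm},\qquad\pi^{2N}\le C\chi\pi .
\end{equation}
If $\bar X_i$ is converted to $X_i$ at total rate $\bar x_i\Gamma_i^+$, and $X_i$ to $\bar X_i$ at total rate $x_i\Gamma_i^-$, then
\begin{equation}\label{eq:udot}
\dot u_i=T_i\Big(\frac{\Gamma_i^+}{x_i}-\frac{\Gamma_i^-}{\bar x_i}\Big).
\end{equation}
So we need $\Gamma_i^\pm\asymp\sum_aM^\pm_{i,a}$. The two networks achieve this in different ways.

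\subsection*{The network $G_\cM$}
We form the monomials with a many-state enzyme, modelled on the kinetic proofreading scheme of McKeithan \cite{McK95}. List the factors of each $M^\pm_{i,a}$ in some order, to obtain a word $\omega^\pm_{i,a}$ in the letters $X_j,\bar X_j$. Call these words \emph{acting}. Let $\omega_Y$ be a word for the monomial $\pi^{2N}$. Introduce a species $W_\omega$ for every prefix $\omega$ of any of these words, including the empty prefix $\emptyset$, and put $Y=W_{\omega_Y}$. The reactions are
\[
W_\omega+V\to W_{\omega V}+V,\qquad W_{\omega V}\to W_\emptyset
\]
for each prefix $\omega V$ with last letter $V$, and
\[
\bar X_i+W_{\omega^+_{i,a}}\to X_i+W_{\omega^+_{i,a}}\quad(a\in\cA_i^+),\qquad
X_i+W_{\omega^-_{i,a}}\to\bar X_i+W_{\omega^-_{i,a}}\quad(a\in\cA_i^-).
\]
Write $w_\omega=[W_\omega]$, and write $[\omega]$ for the product of the concentrations of the letters of $\omega$. The classes are specified by $T_1,\dots,T_n$ and $T_0=\sum_\omega w_\omega$.

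\subsection*{The network $G'_\cM$}
Here there are only two further species, a fuel $F$ and a waste $Z$. Let $y^\pm_{i,a}$ be the complex whose monomial is $M^\pm_{i,a}$. The reactions are
\begin{align*}
y^+_{i,a}+\bar X_i+2N\,F&\rightleftharpoons y^+_{i,a}+X_i+2N\,Z\qquad(a\in\cA_i^+),\\
y^-_{i,a}+X_i+2N\,F&\rightleftharpoons y^-_{i,a}+\bar X_i+2N\,Z\qquad(a\in\cA_i^-),\\
Z&\to F .
\end{align*}
There are $2n+2=4d+20$ species. The classes are specified by $T_1,\dots,T_n$ and $T_0=[F]+[Z]$.

\begin{lemma}\label{lem:track}
For either network there are a constant $K$ and an open subset $\cO$ of the class, mapped onto $\R^n$ by $u$, with the following property. Every solution in the class satisfies, for all large $t$,
\begin{equation}\label{eq:real}
\dot u_i=\chi(u)\big(a_i(t)e^{P_i^+(u)}-b_i(t)e^{P_i^-(u)}\big),\qquad a_i,b_i\in[1/K,K],
\end{equation}
together with $w_\omega\asymp[\omega]$ for all $\omega$ in the case of $G_\cM$, and $[F]\ge c$, $[Z]\le C\pi$ in the case of $G'_\cM$. Solutions starting in $\cO$ satisfy all of this for all $t\ge0$.
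\end{lemma}

\begin{proof}
Each bound below comes from a linear differential inequality. It therefore holds for all large $t$ along every solution, and it holds for all $t\ge0$ if the initial values obey a fixed bound of the same kind.

We first treat $G_\cM$. For some $c_1>0$,
\[
c[V]w_\omega-Cw_{\omega V}\le\dot w_{\omega V}\le C[V]w_\omega-c_1w_{\omega V}.
\]
Let $\gamma\le T_0$ be the largest $w_\omega$ with $\omega$ acting. Every letter satisfies $\frac{d}{dt}\log[V]\ge-C\gamma$. For $0<\eta\le1$, the ratios $\psi_\omega=w_\omega/[\omega]^\eta$ therefore satisfy $\psi_\emptyset\le T_0$ and
\begin{equation}\label{eq:ratio}
\dot\psi_{\omega V}\le C\psi_\omega-(c_1-C_3\eta\gamma)\,\psi_{\omega V},
\end{equation}
with $C$ and $C_3$ independent of $\eta$.

\emph{Step 1: a weak upper bound.} Fix $\eta$ with $C_3\eta T_0\le c_1/2$. By \eqref{eq:ratio} and induction on the length of $\omega$, we get $w_\omega\le C[\omega]^\eta$ for all $\omega$. The acting monomials are divisible by $\pi$, so $\gamma\le C\pi^\eta$. Hence there is $\pi_0>0$ such that $C_3\gamma\le c_1/2$ where $\pi<\pi_0$.

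\emph{Step 2: the sharp upper bound.} Now take $\eta=1$. Where $\pi\ge\pi_0$, the concentrations of all letters are bounded below, so all $\psi_\omega$ are at most a constant $C_4$. Thus $\dot\psi_{\omega V}\le C\psi_\omega-\frac12c_1\psi_{\omega V}$ wherever $\psi_{\omega V}>C_4$. A second induction gives $w_\omega\le C[\omega]$.

\emph{Step 3: the lower bound.} By Step 2 and \eqref{eq:udot}, $|\dot u_i|\le C$. Hence $|\frac{d}{dt}\log[V]|\le C$ for every letter, and $\dot\psi_{\omega V}\ge c\psi_\omega-C\psi_{\omega V}$. Also $\dot w_\emptyset\ge c_1(T_0-w_\emptyset)-Cw_\emptyset$. A third induction gives $w_\omega\ge c[\omega]$.

Now \eqref{eq:real} follows from \eqref{eq:mono} and \eqref{eq:udot}. Let $\cO$ be the set where $1/C_5<w_\omega/[\omega]<C_5$ for all $\omega$. If $C_5$ is large, then for every $u$ this set contains the point with $w_\omega=T_0[\omega]/\sum_{\omega'}[\omega']$, because $1\le\sum_{\omega'}[\omega']\le C$. On $\cO$ the initial values in all three steps obey fixed bounds.

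We turn to $G'_\cM$. Each $M^\pm_{i,a}$ is divisible by $\pi^2$, so \eqref{eq:udot} gives $|\frac{d}{dt}\log\pi|\le C\pi$. Moreover $\frac{d}{dt}[Z]\le C\pi-c[Z]$. Since $[Z]\le T_0$, it follows that
\[
\frac{d}{dt}\frac{[Z]}{\pi}\le C-c\,\frac{[Z]}{\pi}+C[Z]\le C-c\,\frac{[Z]}{\pi}.
\]
Also $\frac{d}{dt}[F]\ge c(T_0-[F])-C[F]$. Hence $[Z]\le C\pi$ and $[F]\ge c$. The reactions that consume fuel contribute $\asymp\sum_aM^\pm_{i,a}$ to $\Gamma_i^\pm$. Their reverses contribute at most $C[Z]^{2N}\le C\pi^{2N}$ to $\Gamma_i^+/x_i$ and to $\Gamma_i^-/\bar x_i$. By \eqref{eq:mono} these contributions can be absorbed into $a_i$ and $b_i$, which proves \eqref{eq:real}. We take for $\cO$ the set where $[Z]<\min(\pi,T_0/2)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constructions above are effective, and the two networks have the stated form. Fix a class and an interval for the rate constants, and take $K$ and $\cO$ from Lemma~\ref{lem:track}. Along a solution, let $t_0$ be a time from which the conclusions of that lemma hold, and put
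\[
\tau(t)=\int_{t_0}^t\chi(u(t'))\,dt' .
\]
As a function of $\tau$, the curve $u$ satisfies \eqref{eq:PQ}, so it is a $2K$-solution. If $\tau$ were bounded, then $u$ would be bounded by Proposition~\ref{prop:dichotomy}(a), and $\chi$ would be bounded below. This is absurd, so $\tau\to\infty$.

Suppose that $\cM$ is mortal. By Proposition~\ref{prop:dichotomy}(b), $|u|\le R'$ for large $t$, with $R'$ independent of the solution. Hence $x_i,\bar x_i\ge c$ for large $t$. In $G_\cM$ it follows that $w_\omega\ge c[\omega]\ge c$. In $G'_\cM$ we have $[F]\ge c$, so $\frac{d}{dt}[Z]\ge c-C[Z]$, and eventually $[Z]\ge c$. This proves (a).

Suppose that $\cM$ is not mortal, and take $U$ from Proposition~\ref{prop:dichotomy}(c). The states in $\cO$ with $u\in U$ form a nonempty open subset of the class. For a solution starting there we may take $t_0=0$. Then $|u|\ge c\tau$, so $\pi\le Ce^{-c\tau}\to0$. Hence $[Y]\le C\pi^{2N}\to0$ in $G_\cM$, and $[Z]\le C\pi\to0$ in $G'_\cM$. This proves (b). For later use we note that, by \eqref{eq:mono}, these solutions of $G_\cM$ satisfy
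\begin{equation}\label{eq:intY}
\int_0^\infty[Y]\,dt\le C\int_0^\infty\chi\pi\,dt=C\int_0^\infty\pi\,d\tau<\infty .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acr}]
Add three species $A,B,B^*$ and the reactions
\[
B+Y\xrightarrow{\kappa_1}B^*+Y,\qquad B^*\xrightarrow{\kappa_2}A,\qquad A+B^*\xrightarrow{\kappa_3}B+B^* .
\]
This is the minimal network of \cite{SF10} with an activation step catalysed by $Y$. It does not affect the species of $G_\cM$, and it conserves $T_A=[A]+[B]+[B^*]$. With $a^*=\kappa_2/\kappa_3$,
\begin{equation}\label{eq:module}
\frac{d}{dt}[A]=\kappa_3[B^*]\,(a^*-[A]),\qquad\frac{d}{dt}[B^*]=\kappa_1[Y][B]-\kappa_2[B^*].
\end{equation}

\emph{Step 1: ACR.} Every positive steady state has $[A]=a^*$, so we need only show that one exists. Fix a class of $G_\cM$. For each $u$, the equations $\dot w_{\omega V}=0$ determine the ratios $w_{\omega V}/w_\omega\asymp[V]$ as continuous functions of $u$. Normalizing the total to $T_0$ gives a continuous solution with $w_\omega\asymp[\omega]$, and $\dot w_\emptyset=0$ follows by conservation. Substitute it into \eqref{eq:udot}. The result is $\chi$ times a field of the kind considered in Proposition~\ref{prop:dichotomy}(d), so it has a zero. Thus $G_\cM$ has a positive steady state in every class. It extends to the larger network by taking $[A]=a^*$, any $[B]>0$, and $[B^*]=\kappa_1[Y][B]/\kappa_2$. The ACR is nontrivial because $T_A$ is conserved.

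\emph{Step 2: convergence.} A class meets the hyperplane $[A]=a^*$ exactly when $T_A>a^*$. Assume this. By \eqref{eq:module},
\[
[A](t)-a^*=([A](0)-a^*)\exp\Big(-\kappa_3\int_0^t[B^*]\Big),\qquad
\kappa_2\int_0^t[B^*]=\kappa_1\int_0^t[Y][B]+O(1).
\]
In particular $[A]\le\max([A](0),a^*)<T_A$, so $[B]+[B^*]$ is bounded away from $0$.

If $\cM$ is mortal, then $[Y]$ is also bounded away from $0$. Were $[B^*]$ integrable, the second identity would make $[B]$ integrable too, which is impossible. Hence $[A]\to a^*$.

If $\cM$ is not mortal, take a solution satisfying \eqref{eq:intY} with $[A](0)\ne a^*$. Then $[B^*]$ is integrable, and $[A]$ tends to a limit different from $a^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:und}]
Parts (i) and (iii) follow from Lemma~\ref{lem:mortal} and Theorems~\ref{thm:main} and~\ref{thm:acr}, with $d=7$. For (ii), add to $G_\cM$ a species $I$ and the reactions $0\to I$ and $I+Y\to Y$. Then $\frac{d}{dt}[I]=\kappa-\kappa'[Y][I]$. If $\cM$ is mortal, then $[Y]$ is bounded away from $0$ along every positive solution, and $[I]$ is bounded. If not, \eqref{eq:intY} gives solutions with
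\[
[I](t)\ge\kappa t\exp\Big(-\kappa'\int_0^\infty[Y]\Big)\longrightarrow\infty .
\]
In every case the answer is the same for all choices of rate constants.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A single irreversible reaction]
Deleting $Z\to F$ from $G'_\cM$ gives a reversible network, and so does adding $F\to Z$. By \cite{OAI26}, both are permanent for every machine and all rate constants. With all rate constants equal to $1$, the network without $Z\to F$ is even detailed balanced. Thus a detailed balanced system, driven by one irreversible step that regenerates its fuel, can already have undecidable persistence.
\end{example}

\begin{example}[Twin primes]
Apply the proof of Lemma~\ref{lem:mortal} to a program that searches, on input $x$, for a pair of twin primes larger than $x$. We obtain a conservative network with $48$ species and one irreversible reaction. If there are infinitely many twin primes, it is permanent for all rate constants. If there are finitely many, it is persistent for none. Every $\Pi^0_2$ statement, for instance the Collatz conjecture, has such a network.
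\end{example}

\begin{example}[Why the alarm watches the smallest coordinate]
Consider the machine that decrements its only counter in state $1$ until the counter is zero, and then halts. It is mortal. Nevertheless $\Phi$ sends $(s,s,0,h)$ to a point $(4s,4s,0,h')$ for every $s>0$, so it has unbounded orbits. They correspond to an infinite counter value. Growth of the registers therefore does not certify an infinite run. Lemma~\ref{lem:orbits}(a) needs every coordinate to grow, and the term $\br{\zeta-\varphi}$ in \eqref{eq:alarm} enforces this without any knowledge of the size of the errors.
\end{example}

\section{Discussion}\label{sec:discussion}

Corollary~\ref{cor:und} rules out more than a decision procedure. Consider any family of certificates of permanence whose validity an algorithm can check. The networks that have a certificate form a recursively enumerable set. So the family misses a conservative bimolecular network that is permanent for all rate constants. The same holds for certificates of extinction, of boundedness and of dynamic ACR. Sufficient conditions such as those of \cite{ADS07,CNP13,GMS14,Fel26} can be improved indefinitely, but they cannot be completed.

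Together with \cite{OAI26} and \cite{PDZL26}, the results describe a trade-off. Weak reversibility guarantees permanence and forbids nontrivial ACR. Irreversible steps make nontrivial ACR possible, but there is then no general method for deciding whether the solutions attain it.

Three questions remain open. First, the networks $G'_\cM$ have high molecularity, and we do not know whether permanence is decidable for networks that are bimolecular and have only one irreversible reaction. Second, the networks of Theorem~\ref{thm:acr} have large deficiency, so dynamic ACR might still be decidable for the deficiency-one networks of Shinar and Feinberg. Third, in the mortal case we do not control the dynamics inside the attracting compact set. Our method therefore does not determine whether global stability for all rate constants is decidable.

\end{document}
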